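\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,mathrsfs,enumerate}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathscr E}
\newcommand{\DD}{\mathscr D}
\newcommand{\CC}{\mathscr C}

\newtheorem{te}{Theorem}
\newtheorem*{mainte}{Main theorem}
\newtheorem{pr}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}

\title{Optimal Whitney extension operators without loss of derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frerick, Jord\'a, and Wengenroth described the compact sets $K\subseteq\R^d$ whose Whitney jets can be extended by one linear operator satisfying $|Ef|_n\le C_n\|f\|_n$ for all $n$. For every such set we determine how good the operator can be. With norms measuring Taylor coefficients, the least possible growth of the constants is
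\[
C_n=n^{(\mu+o(1))n},
\]
where $\mu$ is the growth exponent of the local Markov constants of $K$. The operator can be bounded for the Sobolev space $H^{s,p}$, $s>0$, $1<p<\infty$, exactly if $sp>d-\dim_LK$, where $\dim_L$ is the lower dimension. A single operator is optimal in both respects.
\end{abstract}

\maketitle

\section{The main result}

By a theorem of Frerick, Jord\'a, and Wengenroth \cite{FJW2}, a compact set $K\subseteq\R^d$ has an extension operator without loss of derivatives precisely when it satisfies the following condition.
\begin{enumerate}
\item[(G)] There is $\varrho\in(0,1)$ such that for all $x\in K$, $r\in(0,1]$, and unit vectors $b\in\R^d$, some $y\in K\cap B(x,r)$ satisfies $|\langle b,y-x\rangle|\ge\varrho r$.
\end{enumerate}
Their theorem gives no bound for the norms $C_n(E)$ of the operator on jets of order $n$. Unlike Stein's theorem for Lipschitz domains, it also says nothing about integrable derivatives. We settle both points with no hypothesis beyond (G). The answers involve the best constants $c_k$ in the local Markov inequality and the lower dimension $\dim_LK$, which are defined in the next section.

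\begin{mainte}
Let $K\subseteq\R^d$ be a non-empty compact set satisfying {\rm (G)}. Then $\mu=\lim_{k\to\infty}\log c_k/\log k$ exists in $[2,\infty)$, and $K$ has an extension operator $E$ without loss of derivatives such that
\begin{enumerate}[\rm (a)]
\item $C_n(E)=n^{(\mu+o(1))n}$ as $n\to\infty$,
\item $E$ is bounded for $H^{s,p}$ whenever $1<p<\infty$ and $sp>d-\dim_LK$.
\end{enumerate}
Both assertions are optimal for every such $K$: any extension operator $E'$ without loss of derivatives satisfies $C_n(E')\ge n^{(\mu-o(1))n}$, and it is unbounded for $H^{s,p}$ whenever $1<p<\infty$ and $0<sp\le d-\dim_LK$.
\end{mainte}

\section{Introduction}

Throughout, $K\subseteq\R^d$ is compact and non-empty, $\DD=\CC_c^\infty(\R^d)$, and $B(x,r)$ and $D(x,r)$ are the closed Euclidean balls in $\R^d$ and $\C^d$. By Whitney's theorem \cite{Wh}, the space $\EE(K)$ consists of the jets $JF=(\partial^\alpha F|_K)_\alpha$ with $F\in\DD$. For $f=(f^{(\alpha)})_\alpha\in\EE(K)$ let $T^n_yf$ be its Taylor polynomial of degree $n$ at $y$. We use the norms
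\[
|F|_n=\sup\frac{\|\partial^\alpha F\|_\infty}{\alpha!},\qquad
\|f\|_n=\sup\frac{|f^{(\alpha)}(x)|}{\alpha!}
+\sup\frac{|f^{(\alpha)}(x)-\partial^\alpha T_y^nf(x)|}{\alpha!\,|x-y|^{n-|\alpha|}},
\]
with suprema over $|\alpha|\le n$, $x\in K$, and $y\in K\setminus\{x\}$. They differ from the norms of \cite{FJW2} by the factors $1/\alpha!$. This only affects the size of constants, and we return to it at the end of section 5. Taylor's formula gives $\|JF\|_n\le C^{n+1}|F|_n$.

An \emph{extension operator} is a linear map $E:\EE(K)\to\CC^\infty(\R^d)$ with $JEf=f$. We let $C_n(E)$ be the best constant in $|Ef|_n\le C_n\|f\|_n$, and $E$ is \emph{without loss of derivatives} if all $C_n(E)$ are finite. We call $E$ \emph{bounded for} a function space $X$ on $\R^d$ if
\[
\|EJF\|_X\le C\|F\|_X\quad\text{for all }F\in\DD,
\]
that is, if $E$ is continuous for the trace norm of $X$. The Bessel potential spaces are denoted by $H^{s,p}$. For $s\in\N_0$ and $1<p<\infty$ they are the Sobolev spaces $W^{s,p}$.

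The \emph{local Markov constant} $c_k$ is the least number such that
\[
|\nabla P(x)|\le c_kr^{-1}\sup_{K\cap B(x,r)}|P|
\]
for all polynomials of degree at most $k$, $x\in K$, and $r\in(0,1]$. Jonsson, Sj\"ogren, and Wallin \cite{JSW} proved that all $c_k$ are finite if and only if (G) holds. For the relation of such inequalities to extension with a loss of derivatives see \cite{BM,FJW1}.

Let $N(x,r,\rho)$ be the largest cardinality of a $\rho$-separated subset of $K\cap B(x,r)$. The \emph{lower dimension} $\dim_LK\in[0,d]$ is the supremum of all $t$ for which there is $c>0$ with $N(x,r,\rho)\ge c(r/\rho)^t$ for all $x\in K$ and $0<\rho\le r\le1$, see \cite{Fr}.

Sobolev extension operators that are independent of the order were constructed by Stein \cite{St} for Lipschitz domains and by Rogers \cite{Ro} for locally uniform domains. For Ahlfors regular and for thick sets there are the operators of Jonsson and Wallin \cite{JW}, Rychkov \cite{Ry}, Shvartsman \cite{Sh}, and Chikalov \cite{Ch}, who treats $t$-thick sets for $(d-t)/p<s<1$. The threshold in (b) is familiar from this theory, but each of those operators is built for a bounded range of smoothness.

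We reach the exponent $\mu$ through pluripotential theory. Call $u$ \emph{admissible for} $(x,r)$ if it is plurisubharmonic near $D(x,r)$, $u\le1$ on $D(x,r)$, and $u\le0$ on $K\cap B(x,r)$. For $\eps\in(0,1]$ put
\[
\omega(\eps)=\sup\{u(z): x\in K,\ 0<r\le1,\ u\text{ admissible for }(x,r),\ z\in D(x,\eps r)\}.
\]
If $x$ minimizes the first coordinate on $K$, the function $|\im\sqrt{z_1-x_1}|$ shows that $\omega(\eps)\ge\eps^{1/2}$. If $u$ is admissible for $(x,r)$, then $u/\omega(\eps)$ is admissible for $(x,\eps r)$, so that $\omega(\eps\eps')\le\omega(\eps)\omega(\eps')$. By Fekete's lemma there is $\kappa\in[0,1/2]$ with
\begin{equation}\label{kappa}
\omega(\eps)=\eps^{\kappa+o(1)}\quad\text{as }\eps\to0.
\end{equation}

\begin{te}\label{markov}
If $K$ satisfies {\rm (G)}, then $\kappa>0$ and $c_k=k^{1/\kappa+o(1)}$.
\end{te}

Thus $\mu=1/\kappa$. For the closure of a Lipschitz domain, Markov's inequality on parallelepipeds gives $c_k\le Ck^2$, hence $\mu=2$. But $\mu$ can be arbitrarily large. For $\beta>2$, the Julia set of $x^2-\beta^2+\beta$ lies in $[-\beta,\beta]$ and is uniformly perfect \cite{MR}, so it satisfies (G). The $j$-th iterate is bounded by $\beta$ on this set and has derivative $(2\beta)^j$ at the fixed point $\beta$. Therefore $\mu\ge\log_2(2\beta)$.

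The Sobolev part of the main theorem leads to an $L^p$ version of the characterization in \cite{FJW2}. Its limiting case involves the measure density condition
\begin{equation}\label{density}
|K\cap B(x,r)|\ge cr^d\quad\text{for all }x\in K,\ r\in(0,1],
\end{equation}
which implies (G) and $\dim_LK=d$.

\begin{te}\label{sobolev}
For $1<p<\infty$ and $s\ge0$ the following are equivalent.
\begin{enumerate}[\rm (i)]
\item $K$ has an extension operator without loss of derivatives which is bounded for $H^{s,p}$.
\item $K$ has an extension operator which is bounded for all $H^{s',p}$ with $s'\ge s$.
\item Either $s>0$, {\rm (G)} holds, and $sp>d-\dim_LK$, or $s=0$ and \eqref{density} holds.
\end{enumerate}
\end{te}

For example, one operator extends from the middle third Cantor set in all $\CC^n$ and in all $H^{s,p}$ with $sp>1-\log2/\log3$. Besov and Triebel--Lizorkin spaces are covered as well, even for $p=1$ (theorem \ref{operator}). For $W^{2,1}$, however, the analogous statement is false (proposition \ref{pone}). We do not characterize the good sets for the spaces $W^{n,1}$.

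Section 3 builds the operator from a formula reproducing all polynomials, and section 4 proves this formula. Three ideas come from \cite{FJW2}: replacing Taylor polynomials in Whitney's operator by integrals of $f^{(0)}$, adding an unbounded set to $K$, and solving a moment problem by duality. The recursively defined weight of that paper is replaced here by one of almost maximal growth, which also allows an arbitrary choice of local averages. Sections 5 and 6 contain the converse results.

\section{Construction of the extension operator}

In sections 3 to 5 we assume (G). Lemma \ref{positive} below shows that then $\kappa>0$. We write $\delta=\dist(\cdot,K)$, fix a half space $H=\{y\in\R^d:y_1\ge h\}$ at distance at least $2$ from $K$, and put $A=K\cup H$.

The symbol $\Lambda_n$ stands for $n!\,(C\log^2(n+3))^{n+1}$, where $C$ may change from line to line. Bounds of the form $|\partial^\beta g|\le\Lambda_{|\beta|}r^{-|\beta|}$ are stable under products, and $\Lambda_{|\beta|}/\beta!\le n^{o(n)}$ for $|\beta|\le n$. By \cite[Theorem 1.3.5]{Ho} there is a smooth probability density $\varphi$ supported in $B(0,1/2)$ with $|\partial^\beta\varphi|\le\Lambda_{|\beta|}$. Mollifying the indicator function of $\{\delta\le\frac32 2^{-l}\}$ with $2^{ld}\varphi(2^l\cdot)$, we get for $l\in\N_0$ functions $\zeta_l$ with
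\[
\zeta_l=1\text{ on }\{\delta\le2^{-l}\},\quad
\supp\zeta_l\subseteq\{\delta\le2^{1-l}\},\quad
|\partial^\beta\zeta_l|\le\Lambda_{|\beta|}2^{l|\beta|}.
\]
The differences $\psi_l=\zeta_l-\zeta_{l+1}$ are supported in $\{2^{-l-1}\le\delta\le2^{1-l}\}$, and their sum is $\zeta_0$ outside $K$.

\begin{pr}\label{kernels}
There are $\eta\in(0,1)$ and an increasing function $w\ge0$ on $[0,\infty)$, with $w(t)/t^a\to\infty$ as $t\to\infty$ for each $a<\kappa$, such that the following holds. Let $r\in(0,1]$, let $Y$ be a maximal $\eta r$-separated subset of $A$, and for $y\in Y$ let $m_y$ be a probability measure on $B(y,\eta r)$. Then there are $h_y\in\CC^\infty(\R^d)$ with
\begin{gather}
|\partial^\beta h_y(x)|\le\Lambda_{|\beta|}r^{-|\beta|}e^{-w(|x-y|/r)},\label{decay}\\
P=\sum_{y\in Y}m_y(P)h_y\quad\text{on }\{\delta<4r\}\text{ for all polynomials }P.\label{reproduce}
\end{gather}
The constants depend only on $A$.
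\end{pr}

The measures to which we apply this come from a Frostman type construction, compare \cite{KLV}.

\begin{lem}\label{frostman}
For $y\in A$ and $r\in(0,1]$ there are probability measures $m_{y,r}$ on $A\cap B(y,r)$ such that $m_{y,r}(B(z,\rho))\le C_t(\rho/r)^t$ for all $t<\dim_LK$, $z\in\R^d$, and $0<\rho\le r$.
\end{lem}

\begin{proof}
If $y\in H$ or if \eqref{density} holds, take normalized Lebesgue measure on $A\cap B(y,r)$. Otherwise put $r_k=8^{-k(k+1)/2}r$ and start with the ball $B(y,r_0)$. In each ball $B(z,r_{k-1})$ of generation $k-1$ choose a largest $3r_k$-separated subset of $K\cap B(z,r_{k-1}/2)$. The balls of radius $r_k$ around its points are disjoint and contained in their parent, whose mass we divide equally among them. In the limit we get a probability measure on $K\cap B(y,r)$.

For $0<t<\dim_LK$, a ball of generation $k$ has mass at most $C^k(r_k/r)^t$. If $r_{k+1}<\rho\le r_k$, then $B(z,\rho)$ meets at most $3^d$ of these balls, so its mass is at most $3^dC^k8^{(k+1)t}(\rho/r)^t$. Since $r/\rho\ge8^{k(k+1)/2}$, the first factors are absorbed by an arbitrarily small decrease of $t$.
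\end{proof}

For $l\in\N_0$ we apply proposition \ref{kernels} with $r=2^{-l}$ and $m_y=m_{y,\eta r}$, and set $\Pi_lg=\sum_ym_y(g)h_y$ for continuous functions $g$ of polynomial growth on $A$. For $f\in\EE(K)$ let $\tilde f=f^{(0)}$ on $K$ and $\tilde f=0$ on $H$, and define
\[
Ef=f^{(0)}\ \text{ on }K,\qquad Ef=\sum_{l=0}^\infty\psi_l\,\Pi_l\tilde f\ \text{ outside }K.
\]

\begin{te}\label{operator}
$E$ is an extension operator with $C_n(E)\le n^{(1/\kappa+o(1))n}$ and without loss of derivatives. It is bounded for $B^s_{p,q}$ and, if $p<\infty$, for $F^s_{p,q}$ whenever $1\le p,q\le\infty$ and $s>(d-\dim_LK)/p$. If \eqref{density} holds, it is also bounded for $L^p$, $1<p<\infty$.
\end{te}

As $H^{s,p}=F^s_{p,2}$ for $1<p<\infty$, this contains part (b) of the main theorem. The proof uses two standard facts. Let $X$ be $B^s_{p,q}$ or $F^s_{p,q}$ with $s>0$ and $p,q$ as above. For a sequence of functions let $\|(g_j)\|_*$ be the norm of $(2^{js}g_j)_{j\ge0}$ in $\ell^q(L^p)$ or $L^p(\ell^q)$, respectively.
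\begin{enumerate}
\item[(F1)] Let $F=\sum_{j\ge0}F_j$ be the Littlewood--Paley decomposition. Peetre's maximal functions $F_j^*(x)=\sup_v|F_j(v)|(1+2^j|x-v|)^{-d-1}$ satisfy $\|(F_j^*)\|_*\le C\|F\|_X$ and
\[
|\partial^\beta F_j(v)|\le C_\beta2^{j|\beta|}(1+2^j|x-v|)^{d+1}F_j^*(x),
\]
see \cite[1.3.1 and 2.3.6]{Tr1}.
\item[(F2)] If smooth functions $G_j$ satisfy $|\partial^\beta G_j(x')|\le2^{j|\beta|}g_j(x)$ for $|\beta|\le s+1$ and $|x-x'|\le2^{-j-2}$, then $\|\sum_jG_j\|_X\le C\|(g_j)\|_*$. This is the atomic representation theorem \cite[Theorem 1.19]{Tr3}, applied after splitting $G_j$ by a partition of unity of mesh $c2^{-j}$. No moment conditions are required in our range.
\end{enumerate}

\begin{proof}[Proof of theorem \ref{operator}]
Let $x\in\supp\psi_l$ and let $P$ be a polynomial such that $|g(v)-P(v)|\le S(1+2^l|v-x|)^n$ for $v\in A$. By \eqref{reproduce}, $\Pi_lg-P=\Pi_l(g-P)$ near $x$. Hence \eqref{decay} gives
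\begin{equation}\label{basic}
|\partial^\beta(\psi_l(\Pi_lg-P))(x)|\le\Lambda_{|\beta|}\Gamma_n2^{l|\beta|}S,
\end{equation}
where, $Y$ being separated,
\[
\Gamma_n=C\sup_{t\ge0}(2+t)^{n+d+1}e^{-w(t)}\le n^{(1/\kappa+o(1))n}.
\]

\emph{Smoothness.} For a Schwartz function $F$ put
\[
TF=\zeta_0F+\sum_{l=0}^\infty\psi_l(\Pi_lF-F).
\]
We apply \eqref{basic} with $n+1$ in place of $n$ and with the Taylor polynomial of $F$ of degree $n$ at $x$. It shows that the derivatives of order at most $n$ of the $l$-th term are $O(2^{-l})$. Each term vanishes near $K$, so $TF$ is smooth and $JTF=JF$. If $\chi\in\DD$ equals $1$ near $K$ and $0$ on $H$, then $EJF=T(\chi F)$. Thus $E$ is an extension operator.

\emph{The constants.} Let $\|f\|_n\le1$. Only points with $0<\delta(x)\le2$ need to be considered. Let $x_0\in K$ be nearest to $x$ and $P=T^n_{x_0}f$. The Taylor coefficients of $P$ at $x_0$ have modulus at most $1$. Therefore $|\partial^\beta(\zeta_0P)(x)|/\beta!\le n^{o(n)}$ for $|\beta|\le n$, and
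\[
|\tilde f(v)-P(v)|\le(n+1)^d|v-x_0|^n
\]
for $v\in H$. For $v\in K$ this holds by the definition of $\|f\|_n$. Near $x$ we have $Ef=\zeta_0P+\sum_l\psi_l(\Pi_l\tilde f-P)$, and $x\in\supp\psi_l$ for at most three $l$. For these, \eqref{basic} applies with $S=(n+1)^d2^{(1-l)n}$. Altogether, $|Ef|_n\le n^{o(n)}\Gamma_n$, with a finite bound for every $n$.

\emph{Besov and Triebel--Lizorkin spaces.} Multiplication by $\chi$ is bounded on $X$, so it suffices to prove $\|TF\|_X\le C\|F\|_X$ for $F\in\DD$. Since $\sum_j\|F_j\|_\infty<\infty$, we may write $TF=\sum_jTF_j=\sum_jU_j+\sum_lV_l$ with
\[
U_j=\zeta_jF_j+\sum_{l\ge j}\psi_l(\Pi_lF_j-F_j),\qquad
V_l=\psi_l\sum_{j>l}\Pi_lF_j.
\]
Given $\beta$, let $n=|\beta|+1$ and let $P$ be the Taylor polynomial of $F_j$ of degree $|\beta|$ at $x$. For $l\ge j$, (F1) yields
\[
|F_j(v)-P(v)|\le C2^{(j-l)n}F_j^*(x)(1+2^l|v-x|)^{n+d+1}.
\]
So $|\partial^\beta U_j|\le C_\beta2^{j|\beta|}F_j^*$ by \eqref{basic}, and (F1) and (F2) give $\|\sum_jU_j\|_X\le C\|F\|_X$.

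For the second sum choose $0<\tau<p$ and $t<\dim_LK$ such that
\[
\sigma=d/\tau-t/\max(1,\tau)<s.
\]
Put $M_\tau g=(M|g|^\tau)^{1/\tau}$ with the Hardy--Littlewood maximal operator $M$. Let $m_y$ be one of the measures in $\Pi_l$ and $j>l$. Let $Q$ run through the dyadic cubes of side $2^{-j}$ which meet $B(y,2^{-l})$, and put $\lambda_Q=\inf_QF_j^*$. We have $m_y(Q)\le C2^{(l-j)t}$ by lemma \ref{frostman}. Using Jensen's inequality for $\tau\ge1$ and $\ell^\tau\subseteq\ell^1$ for $\tau<1$, we obtain for every $x$
\begin{align*}
m_y(|F_j|)\le C\sum_Qm_y(Q)\lambda_Q
&\le C2^{(l-j)t/\max(1,\tau)}\Big(\sum_Q\lambda_Q^\tau\Big)^{1/\tau}\\
&\le C2^{(j-l)\sigma}(1+2^l|x-y|)^{d/\tau}M_\tau F_j^*(x).
\end{align*}
By \eqref{decay}, the $V_l$ therefore satisfy the hypothesis of (F2) with
\[
g_l=C\,\mathbf 1_{\{2^{-l-2}\le\delta\le2^{2-l}\}}\sum_{j>l}2^{(j-l)\sigma}M_\tau F_j^*.
\]
Note that $M_\tau$ is bounded on $L^p$. In the Besov case, $\sigma<s$ and Young's inequality for sequences give $\|(g_l)\|_*\le C\|(F_j^*)\|_*$. In the other case, at most five $g_l$ are non-zero at any point. The $\ell^q$ norm of $(2^{ls}g_l)$ is thus at most $CM_\tau(\sup_j2^{js}F_j^*)$, and the same estimate follows.

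Finally, under \eqref{density} the $m_y$ are normalized Lebesgue measures on sets of measure at least $c2^{-ld}$. Then \eqref{decay} gives $|TF|\le CMF$, which proves the last assertion.
\end{proof}

\section{Construction of the kernels}

We first show that $\kappa$ is positive. For $d=1$ this is a known property of uniformly perfect sets, compare \cite{Li}. The geometric step in the proof is akin to Logunov's simplex lemma \cite{Lo}.

\begin{lem}\label{positive}
Condition {\rm (G)} implies $\kappa>0$.
\end{lem}

\begin{proof}
Consider $\delta$ on $\C^d$. Let $0<t=\delta(z)\le1$, let $x\in K$ be nearest to $z$, and put $v=z-x$ and $\sigma=\varrho/2$. One of $\re v$ and $\im v$ has length at least $t/2$. By (G) there is $y\in K\cap B(x,\sigma t)$ with $|\langle v,y-x\rangle|\ge\sigma^2t^2$. For a suitable $\tau\in[2\pi,4\pi)$ we get
\[
|v-e^{-i\tau}(y-x)|^2\le t^2-2\sigma^2t^2+\sigma^2t^2=(1-\sigma^2)t^2.
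\]
The analytic disc $\gamma(\zeta)=x+e^\zeta v$, $|\zeta|\le\tau$, has centre $z$, and
\[
\delta(\gamma(\zeta))\le e^{\re\zeta}\min\{t,|v-e^{-\zeta}(y-x)|\}.
\]
On the circle $|\zeta|=\tau$ we thus have $\delta\circ\gamma\le te^g$ with $g=\re\zeta-c\mathbf 1_I$. Here $c\in(0,1)$ depends only on $\varrho$, and $I$ is an arc around $i\tau$ of normalized length $c$. The mean of $g$ is $-c^2$ and $|g|\le14$. For $0<a\le1/14$, the mean of $(\delta\circ\gamma)^a$ is therefore at most $\theta t^a$ with $\theta=1-ac^2+196a^2$. We fix $a$ so small that $\theta<1$.

Put $R=2+e^{4\pi}$ and choose $L$ with $L(1-\theta)>R^a$. Let $u$ be admissible for $(x_0,r)$, and suppose that
\[
u(z)-(R/r)^a\big(|z-x_0|^a+L\delta(z)^a\big)
\]
has a positive maximum $S$ on $D(x_0,r)$, attained at $z$. Then $0<t=\delta(z)\le|z-x_0|<r/R$, so the disc $\gamma$ lies in $D(z,(R-1)t)\subseteq D(x_0,r)$. The mean value inequality for $u\circ\gamma$ gives
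\[
u(z)\le S+(R/r)^a\big(|z-x_0|^a+R^at^a+L\theta t^a\big)<u(z),
\]
a contradiction. Hence $\omega(\eps)\le(1+L)R^a\eps^a$.
\end{proof}

The weight in proposition \ref{kernels} comes from an estimate of Phragm\'en--Lindel\"of type.

\begin{lem}\label{weight}
There are constants $C_R$ and an increasing subadditive function $w\ge0$, with $w(1)\le1$ and $w(t)/t^a\to\infty$ for each $a<\kappa$, which have the following property. If $A'$ is a dilate of $A$, $x_0\in A'$, and a polynomial satisfies $|P(y)|\le e^{w(|y-x_0|)}$ on $A'$, then
\[
|P(z)|\le C_Re^{w(|x-x_0|)}\quad\text{for all }x\in A',\ R>0,\ z\in D(x,R).
\]
\end{lem}

\begin{proof}
Define $\omega_A\ge\omega$ like $\omega$, but with $A$ in place of $K$ and with all $r>0$. This function does not change when $A$ is dilated. We claim that
\begin{equation}\label{omegaA}
\omega_A(\eps)\le C_a\eps^a\quad\text{for }0<a<\kappa.
\end{equation}
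Let $u$ be admissible for $(x,r)$ with respect to $A$. By the harmonic measure estimate for the slit disc, a subharmonic function which is at most $1$ on the unit disc and at most $S\ge0$ on $[0,1]$ is at most $S+C|\zeta|^{1/2}$. If $x\in H$, then $H$ contains $x+[0,r/\sqrt d]^d$. Applying the estimate in one variable after the other gives $u\le C\eps^{1/2}$ on $D(x,\eps r)$.

If $x\in K$ and $r\le1$, we use \eqref{kappa}. If $x\in K$ and $r>1$, then $x$ is at bounded distance from $H$, so the first case gives $u\le C(R/r)^{1/2}$ on $D(x,R)$ for $1\le R\le r$. This suffices for $\eps r\ge1$. For $\eps r<1$ it yields $u\le Cr^{-1/2}\omega(\eps r)\le C_a\eps^a$ on $D(x,\eps r)$, since $a<1/2$. This proves \eqref{omegaA}.

Put $R_j=2^{j^2}$ and $\pi_j=\prod_{0\le i<j}\omega_A(R_i/R_{i+1})$. Then $0<\pi_j\le C_a^jR_j^{-a}$ for all $a\in(0,\kappa)$. Consequently $S_a=\sum_{j\ge0}\pi_jR_{j+1}^a\in[1,\infty)$ for all these $a$. Choose $0<a_i\uparrow\kappa$ and define
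\[
w(t)=\sum_{i\ge1}2^{-i}t^{a_i}/S_{a_i}.
\]
This function has the required growth and is subadditive, and $\sum_j\pi_jw(R_{j+1})=1$.

Let $g(R)$ be the supremum of $(\log|P|-w(|x-x_0|))^+$ on $D(x,R)$. On $A'\cap B(x,R_{j+1})$ we have $\log|P|\le w(|x-x_0|)+w(R_{j+1})$, whence
\[
g(R_j)\le w(R_{j+1})+\omega_A(R_j/R_{j+1})\,g(R_{j+1}).
\]
We multiply by $\pi_j$ and iterate. Since $g(R)=O(\log R)$, we have $\pi_ig(R_i)\to0$. It follows that $\pi_jg(R_j)\le\sum_{i\ge j}\pi_iw(R_{i+1})\le1$ for all $j$.
\end{proof}

\begin{proof}[Proof of proposition \ref{kernels}]
After a dilation we may assume $r=1$. Fix $x_0\in A$ and put
\[
\|P\|=\sup_{y\in A}|P(y)|e^{-w(|y-x_0|)},\qquad
\|P\|'=\sup_{y\in Y}|m_y(P)|e^{-w(|y-x_0|)}.
\]
Lemma \ref{weight} and Cauchy's inequalities give $|\nabla P|\le C\|P\|e^{w(|y-x_0|)}$ on $B(y,1)$ for $y\in Y$. Each $v\in A$ is within $\eta$ of some $y\in Y$, and then
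\[
|P(v)|\le|m_y(P)|+2\eta C\|P\|e^{w(|y-x_0|)}.
\]
Hence $\|P\|\le e\|P\|'+2e\eta C\|P\|$. We fix $\eta$ so small that this implies $\|P\|\le2e\|P\|'$.

Using the lemma and Cauchy's inequalities again, we get $|\partial^\alpha P(x_0)|/\alpha!\le b_\alpha\|P\|'$. The numbers $b_\alpha$ depend only on the $C_R$, and $\sum_\alpha b_\alpha R^{|\alpha|}<\infty$ for all $R$. The family $(m_y(P)e^{-w(|y-x_0|)})_y$ belongs to $c_0(Y)$. By the Hahn--Banach theorem there are numbers $\lambda_{\alpha,y}$ such that, for all $P$,
\[
\frac{\partial^\alpha P(x_0)}{\alpha!}=\sum_y\lambda_{\alpha,y}m_y(P),\qquad
\sum_y|\lambda_{\alpha,y}|e^{w(|y-x_0|)}\le b_\alpha.
\]
The entire functions $g_{x_0,y}(z)=\sum_\alpha\lambda_{\alpha,y}(z-x_0)^\alpha$ are bounded by $C'_Re^{-w(|y-x_0|)}$ on $D(x_0,R)$, and $P=\sum_ym_y(P)g_{x_0,y}$.

For the cubes $Q$ of the unit grid, the functions $\theta_Q=\varphi*\mathbf 1_Q$ form a partition of unity. Let $x_Q\in K$ be nearest to $Q$, and put $h_y=\sum_Q\theta_Qg_{x_Q,y}$, the sum being over those $Q$ for which $\supp\theta_Q$ meets $\{\delta<4\}$. Then \eqref{reproduce} holds. Cauchy's inequalities and the subadditivity of $w$ give \eqref{decay}.
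\end{proof}

\section{Optimality of the constants}

The lower bounds for $c_k$ and for $C_n$ rest on the same polynomials.

\begin{pr}\label{extremal}
Let $0<\mu'<1/\kappa$. For each sufficiently large $k$ there are $x\in K$, $r\in(0,1]$, a real point $z\in B(x,k^{-\mu'}r)$, and a polynomial $P$ of degree less than $k$ with
\[
|P|\le1\text{ on }K\cap B(x,r),\qquad|P|\le e^k\text{ on }D(x,r),\qquad|P(z)|\ge k.
\]
\end{pr}

We draw the consequences first.

\begin{proof}[Proof of theorem \ref{markov}]
The upper bound follows the classical argument deriving Markov's inequality from H\"older continuity of Green's function. Let $\deg P\le k$ and $|P|\le1$ on $K\cap B(x,r)$, and put $g(\eps)=\sup_{D(x,\eps r)}\log^+|P|$. Then $g(\eps)\le\omega(\eps)g(1)$. Bernstein's growth lemma on the complex lines through $x$ gives $g(1)\le g(\eps)+k\log(1/\eps)$. Choosing $\eps$ with $\omega(\eps)\le1/2$, we get $g(1)\le Ck$. Thus $g(k^{-1/a})\le C_a$ for $0<a<\kappa$, and Cauchy's inequality gives $c_k\le C_a'k^{1/a}$.

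Now take $P$ from proposition \ref{extremal}. For a unit vector $b$, applying the local Markov inequality $j$ times with radius $r/j$ gives $|\partial_b^jP(x)|\le(jc_k/r)^j$. By Taylor's formula,
\[
k\le|P(z)|\le\sum_{j\ge0}\big(ec_kk^{-\mu'}\big)^j.
\]
Hence $c_k\ge k^{\mu'}/(2e)$ for all large $k$.
\end{proof}

\begin{proof}[Proof of the lower bound for $C_n(E')$]
Take $x,r,z,P$ from proposition \ref{extremal} with $k=n$. Let $0\le\chi\le1$ be supported in $B(x,r/2)$ and equal to $1$ near $x$, with $|\partial^\beta\chi|\le\Lambda_{|\beta|}r^{-|\beta|}$. The jet $f=J(\chi P)$ satisfies $\|f\|_0\le3$ and, by Cauchy's inequalities, $\|f\|_n\le n^{o(n)}r^{-n}$. The Taylor polynomial of $E'f$ of degree $n-1$ at $x$ is $P$. Therefore
\begin{align*}
n-3C_0(E')\le|P(z)-E'f(z)|&\le(n+1)^d\,|E'f|_n\,|z-x|^n\\
&\le C_n(E')\,n^{o(n)}\,n^{-\mu'n}.
\end{align*}
As $\mu'<1/\kappa=\mu$ is arbitrary, $C_n(E')\ge n^{(\mu-o(1))n}$. Together with theorem \ref{operator} this also proves (a).
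\end{proof}

To pass from plurisubharmonic functions to polynomials we follow Demailly \cite{De} and use the Ohsawa--Takegoshi theorem \cite{OT} for a single point. It says that if $\phi$ is plurisubharmonic on an open ball of radius $R$ in $\C^d$ and $\phi(z)>-\infty$, then some holomorphic $\Phi$ on the ball satisfies $\Phi(z)=e^{\phi(z)/2}$ and $\int|\Phi|^2e^{-\phi}\le CR^{2d}$, with $C$ depending only on $d$.

\begin{proof}[Proof of proposition \ref{extremal}]
Define $\omega_\R\le\omega$ like $\omega$, but with real points $z$ only. For $0<\theta\le1/4$ we have
\begin{equation}\label{real}
\omega(\theta\eps)\le\omega_\R(\eps)+C\theta\,\omega(\eps).
\end{equation}
Indeed, let $u$ be admissible for $(x,r)$ and $z=y+iv\in D(x,\theta\eps r)$ with $v\ne0$. The function $u(y+\zeta v/|v|)$ is at most $\omega(\eps)$ for $|\zeta|\le\eps r/2$, and at most $\omega_\R(\eps)$ on the real diameter of this disc. In the upper half disc, the semicircle has harmonic measure at most $C\theta$ at $i|v|$. This proves \eqref{real}. We take $\theta=\eps^\gamma$ with arbitrarily small $\gamma>0$. By \eqref{kappa} and $\kappa<1$, the last term in \eqref{real} is negligible compared with the left side. Hence $\omega_\R(\eps)=\eps^{\kappa+o(1)}$.

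Fix $0<\sigma<1-\mu'\kappa$ and take $\eps=k^{-\mu'}/4$. For large $k$ we find $x\in K$, $r\le1/4$, a function $u$ admissible for $(x,4r)$, and $z\in B(x,k^{-\mu'}r)$ with $ku(z)\ge2k^\sigma$. Let $\Phi$ belong to $\phi=ku$ on the interior of $D(x,4r)$, so that $\Phi(z)\ge\exp(k^\sigma)$.

The mean value inequality gives $|\Phi|\le Ce^{k/2}$ on $D(x,2r)$. For $y\in K\cap B(x,r)$ the function $u$ is admissible for $(y,r)$. So $u\le\omega(k^{-2/\kappa})\le1/k$ on $D(y,k^{-2/\kappa}r)$, and the mean value inequality on this ball gives $|\Phi(y)|\le Ck^{2d/\kappa}$. The Taylor polynomial $Q$ of $\Phi$ of degree $k-1$ at $x$ satisfies $|\Phi-Q|\le C2^{-k}e^{k/2}\le C$ on $D(x,r)$. Thus $P=Q/(C'k^{2d/\kappa})$, with a large constant $C'$, is as required.
\end{proof}

Let $C_n^*$ denote the constants for the norms of \cite{FJW2}, without the factors $1/\alpha!$. Then $C_n^*(E)\le n!\,C_n(E)\le n^{(\mu+1+o(1))n}$. The lower bound $n^{(\mu-o(1))n}$ remains valid, because the test jet costs an extra factor $n!$ and Taylor's remainder gains a factor $d^n/n!$. One can also test with the Chebyshev polynomial $P$ of degree $k=\lfloor n/\log n\rfloor$ for the smallest interval containing the first coordinates of $K$. Its jet has norm at most $C^kk!=n^{o(n)}$, and $|P|\ge3C_0(E')+1$ at a point within $O(k^{-2})$ of $K$. The same argument then gives $C_n^*(E')\ge n^{(3-o(1))n}$. So for these norms the best exponent lies in $[\max(3,\mu),\mu+1]$. It equals $3$ for Lipschitz domains, but we have not determined it in general.

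\section{Optimality of the Sobolev range}

The implication (i)$\Rightarrow$(iii) below completes the proof of the main theorem. The strictness of the inequality in (iii) is a form of Lewis's self-improvement theorem for uniformly fat sets \cite{Le}. We give a direct argument.

\begin{proof}[Proof of theorem \ref{sobolev}]
By theorem \ref{operator}, (iii) implies (i) and (ii). Conversely, let $E'$ be as in (i) or (ii). Fix an integer $k>s$ and $\chi\in\DD$ supported in $B(0,1/2)$ with $\chi=1$ near $0$. For $x\in K$, $r\in(0,1]$, and a unit vector $b$ put
\[
F(y)=\chi\Big(\frac{y-x}r\Big)\Big\langle b,\frac{y-x}r\Big\rangle^k,\qquad G=E'JF.
\]
By Bernstein's inequality, the Littlewood--Paley pieces of $G$ satisfy $\|G_j\|_\infty\le C2^{j(d/p-s)}\|G\|_{H^{s,p}}$. For $2^jr\ge1$ we also have $\|G_j\|_\infty\le C(2^jr)^{-k-1}$. In case (i) this follows from $|G|_{k+1}\le Cr^{-k-1}$. In case (ii) it follows from $\|G\|_{H^{n,p}}\le Cr^{d/p-n}$ for an integer $n\ge k+1+d/p$. Splitting the sum at $2^jr=R$ we obtain
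\[
k!=r^k|\partial_b^kG(x)|\le C\sum_j(2^jr)^k\|G_j\|_\infty\le C_Rr^{s-d/p}\|G\|_{H^{s,p}}+C/R.
\]
Fix $R$ large. If a smooth function $\xi$ equals $1$ near $K'=K\cap B(x,r/2)$, then $G=E'J(\xi F)$, and hence
\begin{equation}\label{capacity}
\|\xi F\|_{H^{s,p}}^p\ge cr^t,\qquad\text{where }t=d-sp.
\end{equation}

For $0<\rho\le r$ let $K'_\rho$ be the $\rho$-neighbourhood of $K'$. Choose $\xi_\rho$ supported in $K'_\rho$ and equal to $1$ near $K'$, with $|\partial^\beta\xi_\rho|\le C_\beta\rho^{-|\beta|}$. By (F2), or trivially if $s=0$,
\begin{equation}\label{cutoff}
\|\xi_\rho F\|_{H^{s,p}}^p\le C\rho^{-sp}|K'_{2\rho}|\le C\rho^tN(x,r/2,3\rho).
\end{equation}
For $s=0$ we let $\rho\to0$ in the first inequality and get \eqref{density}. From now on let $s>0$.

If $|\langle b,y-x\rangle|\le\rho$ on $K\cap B(x,r)$, then $|\partial^\beta(\xi_\rho F)|\le C_\beta(\rho/r)^k\rho^{-|\beta|}$. So $\|\xi_\rho F\|_{H^{s,p}}\le C(\rho/r)^k\rho^{-s}r^{d/p}$, and \eqref{capacity} gives $(\rho/r)^{k-s}\ge c$. This proves (G).

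Suppose now that $\dim_LK\le t$. For $\lambda\ge1$ let $\nu(\lambda)$ be the minimum of $N(x,r,r/\lambda)$ over $x\in K$ and $r\in(0,1]$. From \eqref{capacity} and \eqref{cutoff} we get $\nu(\lambda)\ge c\lambda^t$. Balls of radius $\rho\le r/2$ around $3\rho$-separated points of $K'$ lie in $B(x,r)$ and are at least $\rho$ apart. Therefore
\begin{equation}\label{super}
N(x,r,\rho/\lambda)\ge N(x,r/2,3\rho)\,\nu(\lambda).
\end{equation}
In particular $\nu(6\lambda\lambda')\ge\nu(\lambda)\nu(\lambda')$, and so $\nu((6\lambda)^j)\ge\nu(\lambda)^j$. As $\nu$ is increasing, $\dim_LK\le t$ forces $\nu(\lambda)\le(6\lambda)^t$ for all $\lambda$.

Given $L\in\N$, we can thus choose $x$ and $r$ with $N(x,r,2^{-L}r)\le C2^{Lt}$. For $\rho_j=2^{-j}r$, $1\le j\le L$, inequality \eqref{super} with $\lambda=2^{L-j}$ yields $N(x,r/2,3\rho_j)\le C2^{jt}$. Hence $\rho_j^{-sp}|K'_{2\rho_j}|\le Cr^t$. We apply (F2) in $F^s_{p,2}$ to $\xi F$ with $\xi=L^{-1}\sum_{j=1}^L\xi_{\rho_j}$. Since $s>0$, the sum in the following integral is comparable to its largest term, and we get
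\[
\|\xi F\|^p_{H^{s,p}}\le\frac C{L^p}\int\Big(\sum_j\rho_j^{-2s}\mathbf 1_{K'_{2\rho_j}}\Big)^{p/2}
\le\frac C{L^p}\sum_j\rho_j^{-sp}|K'_{2\rho_j}|\le CL^{1-p}r^t.
\]
For large $L$ this contradicts \eqref{capacity}.
\end{proof}

Finally, part (b) does not extend to $W^{n,1}$, not even for fat Cantor sets satisfying \eqref{density}.

\begin{pr}\label{pone}
If $K\subseteq\R$ is nowhere dense, no extension operator without loss of derivatives is bounded for $W^{2,1}$.
\end{pr}

\begin{proof}
Suppose that $E'$ is such an operator. By \cite{FJW2}, $K$ satisfies (G) and is thus perfect. The map $T=E'J$ extends to continuous functions with compact support, and $\|TF\|_\infty\le C\sup_K|F|$. Let $\chi\in\DD$ equal $1$ near the convex hull of $K$, and for $z$ in this hull put $F_z(y)=\chi(y)(y-z)_+$. By mollification, the $(TF_z)''$ are measures of uniformly bounded variation.

For a bounded gap $I$ of $K$ let $\Phi_I(z)=|(TF_z)''|(I)$. These functions are lower semicontinuous, and $S=\sup_{z\in K}\sum_I\Phi_I(z)$ is finite. Given $\eps>0$, some finite subsum exceeds $S-\eps$ near a point of $K$. So there are $a<b$ in $K$ with $K\cap(a,b)\neq\emptyset$ such that $\Phi_I\le\eps$ on $K\cap[a,b]$ for all but finitely many $I$. If $z$ lies in a gap $(z_1,z_2)$, then $F_z|_K$ is a convex combination of $F_{z_1}|_K$ and $F_{z_2}|_K$. Hence $\Phi_I\le\eps$ on all of $[a,b]$ for the same $I$.

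Let $R\ge1$. Among these gaps we can choose $I=(x,x+\ell)$ with $R\ell\le1$ and $B(x,R\ell)\subseteq[a,b]$. Take a smooth function $0\le g\le1$ supported in $B(x,R\ell)$ with $g(x)=1$ and $|g'|\le2/(R\ell)$, and put $F=\int g(z)F_z\,dz\in\DD$. Then $(TF)''(x)=1$ and $|(TF)'''|\le C/(R\ell)$, with $C$ independent of $\eps$ and $R$. For $R\ge2C$ we get $|(TF)''|\ge1/2$ on $I$, and therefore
\[
\ell/2\le\int_I|(TF)''|\le\int g(z)\Phi_I(z)\,dz\le2\eps R\ell.
\]
This is false for $\eps<1/(4R)$.
\end{proof}

\end{document}
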